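\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\zip}{\operatorname{zip}}
\newcommand{\ham}{\operatorname{Ham}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\renewcommand{\paragraph}[1]{\vspace{.4cm}\noindent\textbf{#1.} }

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Memoryless Worker-Task Assignment by Odd-Even Merging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A memoryless worker-task assignment function distributes $w$ workers over a
multiset $T\subseteq[t]$ of $w$ tasks, using no information other than $T$. Its
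switching cost is the largest number of workers that move when one element of $T$
is replaced. Berger, Kuszmaul, Polak, Tidor, and Wein (ICALP 2022) proved by the
probabilistic method that switching cost $O(\log w\log(wt))$ is achievable.

We give a deterministic proof that consists of two short inductions and uses no
outside results. It yields an explicit function with the stronger bound
$2\lceil\log w\rceil\lceil\log t\rceil+1$. Separately, we show that any sorting
network gives an assignment function whose switching cost is at most linear in its
depth. The AKS network then gives switching cost $O(\log(wt))$, and an improved
embedding of sparse binary vectors into Hamming space.
\end{abstract}

\section{Introduction}

In \defn{dynamic task allocation}, a team of workers must cover a collection of
tasks whose demands change one unit at a time. A team that remembers its current
assignment can answer each change by moving a single worker. A \defn{memoryless}
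team has to derive its assignment from the current demands alone, so it needs one
fixed rule under which similar demands always lead to similar assignments.

Berger, Kuszmaul, Polak, Tidor, and Wein~\cite{BKPTW} proved that some such rule
moves only polylogarithmically many workers per change. The purpose of this paper
is to give a simpler proof of their theorem.

\paragraph{Formal problem statement}
Fix a number $w$ of workers and a number $t$ of tasks. A \defn{worker-task
assignment function} $\phi$ maps each multiset $T\subseteq[t]$ of size $w$ to a
list $\phi(T)$ of the elements of $T$, with multiplicity. Worker $i$ performs the
task in position $i$. Two such multisets are \defn{adjacent} if one is obtained
from the other by replacing one element. The \defn{switching cost} of $\phi$ is the
maximum, over adjacent $T_1$ and $T_2$, of the number of positions in which
$\phi(T_1)$ and $\phi(T_2)$ differ.

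We write $T+\tau$ for $T$ with one more copy of $\tau$. Lists are indexed from $1$,
logarithms are binary, and asymptotic bounds assume $w,t\ge2$.

\paragraph{Prior work in the memoryless setting}
The problem is due to Su, Su, Dornhaus, and Lynch~\cite{SSDL}, who obtained
switching cost $\min(t-1,w)$ by listing $T$ in increasing order. Su and
Wein~\cite{SW} introduced the formulation in terms of lists, and proved lower
bounds of $3$ and $4$ in suitable parameter ranges.

The main theorem of Berger et al.~\cite[Theorem~1]{BKPTW} is the upper bound
$O(\log w\log(wt))$. Their proof, the only earlier one that we know of, first
reduces multisets to sets and then matches workers to tasks through many rounds of
random hashing. McDiarmid's inequality, probability amplification, and a separate
union bound at each scale show that no worker is left over on any input. Three
further lemmas control the switching cost across the rounds. The resulting function
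is not explicit; using strong dispersers, they also give an explicit one with a
larger $\polylog(wt)$ bound. In the other direction, they show that switching cost
$w$ is unavoidable once $t$ exceeds a tower of height $\Theta(w)$.

\subsection{This paper}

\paragraph{Results on worker-task assignment}
Our main result implies both upper bounds of~\cite{BKPTW}.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
For all $w$ and $t$, an explicit worker-task assignment function has switching cost
at most $2\lceil\log w\rceil\lceil\log t\rceil+1$.
\end{restatable}

The whole proof is in Section~\ref{sec:main}. The construction only rearranges
lists, so it handles multisets directly and never leaves a worker unassigned. The
probabilistic part of the earlier proof therefore has no counterpart here. As
in~\cite{BKPTW}, the result extends to multisets whose size varies between $0$ and
$w$.

Our second result saves a logarithmic factor when $w$ is at most polynomial in $t$.
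It relies on the sorting network of Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS},
and it plays no part in the proof of Theorem~\ref{thm:main}.

\begin{restatable}{theorem}{thmAKS}\label{thm:aks}
For all $w$ and $t$, some worker-task assignment function has switching cost
$O(\log(wt))$.
\end{restatable}

\paragraph{An application to metric embeddings}
Berger et al.\ use their theorem to embed the $n$-dimensional binary vectors with
$k$ ones into the Hamming space $[n]^k$ with distortion $O(\log k\log n)$. Through
the same reduction, Theorem~\ref{thm:main} attains this distortion explicitly, and
Theorem~\ref{thm:aks} lowers it to $O(\log n)$ (Section~\ref{sec:metric}).

\paragraph{Origins of the techniques}
Merging two lists by recursing on their odd and even positions is Batcher's
idea~\cite{Batcher}. The variant used here, which pairs the odd positions of one
list with the even positions of the other, is the recursion of the merger in the
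bitonic counting network of Aspnes, Herlihy, and Shavit~\cite{AHS}. Routing items
to the first output wires of a sorting network, as in Section~\ref{sec:aks}, is
also a known device; it underlies the renaming networks of Alistarh et
al.~\cite{AACGZ}. Following a single discrepancy through a computation, and paying
a constant at each stage, is how~\cite{BKPTW} bound switching cost. Our
contribution is the observation that these classical constructions admit such an
analysis.

\section{Technical overview}

\paragraph{A warmup: Concatenation}
Split the tasks into a lower and an upper half, recursively build a list $A$ for
the lower part of $T$ and a list $B$ for the upper part, and concatenate them. This
lists $T$ in increasing order. Concatenation behaves well when an entry of $A$ or
$B$ is \emph{overwritten}, since only one entry of the output changes. It behaves
badly when an entry is \emph{appended} to $A$, since all of $B$ shifts.

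\paragraph{A merge with cheap appends}
We replace concatenation by a different merge. Deal each of $A$ and $B$ alternately
into two piles, merge recursively within each pile, and interleave the two results.
An overwrite still changes one entry of the output. An append now reaches only one
of the two piles, so it follows a single path of length about $\log w$ through the
recursion, and it disturbs at most one position at each step. Inserting a task
causes one append at each of the $\log t$ levels of the divide-and-conquer on
tasks, for a total of about $\log w\log t$ changes.

\section{Achieving switching cost
\texorpdfstring{$O(\log w\log t)$}{O(log w log t)}}\label{sec:main}

We now give the construction and its analysis in full.

\thmMain*

\paragraph{Designing the merge}
For lists $X$ and $Y$ whose lengths differ by at most one, let
\[
  \zip(X,Y)=(X_1,Y_1,X_2,Y_2,\ldots),
\]
where the extra entry of the longer list, if there is one, goes last. Let $A_\odd$
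and $A_\even$ be the sublists of a list $A$ in odd and in even positions. The
\defn{merge} $A*B$ of two lists of total length $m$ is their concatenation if
$m\le1$, and otherwise it is
\begin{equation}\label{eq:merge}
  A*B=\zip(X,Y),\qquad\text{where}\quad
  X=A_\odd*B_\even\quad\text{and}\quad Y=A_\even*B_\odd .
\end{equation}
The sizes of the two subproblems differ by
$(|A|\bmod2)-(|B|\bmod2)\in\{-1,0,1\}$. Hence the $\zip$ is defined, and each
subproblem has size at most $\lceil m/2\rceil<m$.

The merge never inspects an entry: it rearranges the entries of $A$ and $B$ in a
way that depends only on $|A|$ and $|B|$. In particular, \emph{overwriting one
entry of $A$ or $B$ overwrites just one entry of $A*B$.}

\paragraph{The algorithm}
Let $I$ be an interval of $2^h$ tasks, and let $T\subseteq I$ be a multiset. We
define a list $L_I(T)$ of the elements of $T$. If $h=0$, all elements of $T$ are
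equal and there is only one such list. Otherwise, let $I_0,I_1$ be the two halves
of $I$, let $T^0,T^1$ be the parts of $T$ lying in them, and set
\[
  L_I(T)=L_{I_0}(T^0)*L_{I_1}(T^1).
\]
Our assignment function is $\phi(T)=L_{[2^h]}(T)$ with $h=\lceil\log t\rceil$.

\subsection{Bounding the switching cost}

Call a list $L'$ a \defn{$k$-extension} of $L$ if it can be obtained from $L$ by
overwriting at most $k$ entries and then appending one entry.

\begin{proposition}\label{prop:insert}
Let $I$ be an interval of $2^h$ tasks, let $T\subseteq I$ be a multiset with
$|T|<2^d$, and let $\tau\in I$. Then $L_I(T+\tau)$ is a $dh$-extension of $L_I(T)$.
\end{proposition}

We first analyze a single merge.

\begin{lemma}\label{lem:append}
If $|A|+|B|<2^d$, then appending an entry to $A$ or to $B$ turns $A*B$ into a
$d$-extension of itself.
\end{lemma}

\begin{proof}
Let $m=|A|+|B|$. We show by induction on $d$ that at most $d$ of the first $m$
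positions change. If $m\le1$, then $m\le d$ and there is nothing to prove.
Otherwise $A*B=\zip(X,Y)$ as in~\eqref{eq:merge}.

The new entry is appended to exactly one of $A_\odd,A_\even,B_\odd,B_\even$. So one
of $X,Y$ stays the same, while the other grows by one, to a length of at most
$\lceil(m+1)/2\rceil\le2^{d-1}$. Its old length was thus less than $2^{d-1}$, and
by induction at most $d-1$ of its old entries change.

Both before and after the append, positions $1,\ldots,m-1$ of the $\zip$ follow the
pattern $X_1,Y_1,X_2,Y_2,\ldots$, because only the last position of a $\zip$ can
deviate from it. Hence at most $d-1$ of these positions change. Position $m$
accounts for at most one more.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:insert}]
We use induction on $h$. If $h=0$, the insertion simply appends a copy of $\tau$.
Otherwise $L_I(T)=A*B$, where $A$ and $B$ are the lists for the two halves of $I$.
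Inserting $\tau$ leaves one of them alone. By induction, it changes the other by at
most $d(h-1)$ overwrites followed by one append. The overwrites change at most
$d(h-1)$ entries of $A*B$. By Lemma~\ref{lem:append}, the append changes at most
$d$ more and adds one at the end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=\lceil\log w\rceil$ and $h=\lceil\log t\rceil$. Adjacent multisets have the
form $T+\tau_1$ and $T+\tau_2$, with $|T|=w-1<2^d$. By
Proposition~\ref{prop:insert}, their lists are $dh$-extensions of the same list
$L_{[2^h]}(T)$. They therefore differ in at most $2dh$ of the first $w-1$
positions, and possibly in the last position.
\end{proof}

The same $\phi$ is defined on multisets of any size $|T|\le w$, where it assigns
workers $1,\ldots,|T|$. By Proposition~\ref{prop:insert}, an insertion or a
deletion affects at most $dh+1$ workers, including the one who starts or stops
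working. This covers the variable-size setting of~\cite{BKPTW}. Also, by skipping
the intervals that contain no element of $T$, one can compute $\phi(T)$ in time
polynomial in $w$ and $\log t$.

\section{Achieving switching cost
\texorpdfstring{$O(\log(wt))$}{O(log(wt))}}\label{sec:aks}

A similar argument applies to any sorting network, and gives our second result.

\thmAKS*

A \defn{sorting network} of depth $D$ on wires $1,\ldots,n$ is a sequence of $D$
layers, each a set of disjoint pairs of wires $i<j$ called \defn{comparators}.
Every wire carries a key, and a comparator swaps the contents of its wires exactly
when the key on $i$ is larger than the key on $j$. For every input, the keys must
be nondecreasing after the last layer.

\begin{theorem}[Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS}]\label{thm:network}
For every $n\ge2$, there is a sorting network on $n$ wires of depth $O(\log n)$.
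\end{theorem}

Theorem~\ref{thm:aks} follows from Theorem~\ref{thm:network} and the next
proposition.

\begin{proposition}
A sorting network of depth $D$ on $wt$ wires yields a worker-task assignment
function with switching cost at most $2D+1$.
\end{proposition}

\begin{proof}
Reserve $w$ input wires for each task. Given $T$ with $|T|\le w$, write each task
of multiplicity $r$ on the first $r$ of its wires, and leave all other wires blank.
Run the network, giving every task the key $0$ and every blank the key $1$. The
elements of $T$ end on wires $1,\ldots,|T|$. Let $\phi(T)$ be the list they form.

Compare the runs on $T$ and on $T+\tau$, where $|T|<w$. On keys, a comparator
computes a minimum and a maximum, both of which are monotone. So after every layer,
each wire occupied in the first run is also occupied in the second. By counting,
exactly one wire is occupied in the second run only. Call it the \defn{extra wire}.

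Initially, the contents of the two runs differ on one wire. In any layer, a
comparator that avoids the current extra wire sees the same keys in both runs. It
thus swaps in both or in neither, and preserves the number of differing wires. At
most one comparator of the layer touches the extra wire, and it has at least one
differing input and at most two differing outputs. Each layer therefore adds at
most one differing wire.

At the end at most $D+1$ wires differ, and wire $|T|+1$ is among them. So
$\phi(T+\tau)$ is a $D$-extension of $\phi(T)$, and the bound follows as in the
proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Densification into Hamming space}\label{sec:metric}

Write $\mathcal H_n^k$ for the vectors in $\{0,1\}^n$ with exactly $k$ ones, and
$\ham$ for Hamming distance. We apply the reduction of~\cite[Theorem~4]{BKPTW} to
our assignment functions.

\begin{corollary}
There is a map $f:\mathcal H_n^k\to[n]^k$ satisfying
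\[
  \ham(x,y)/2\le\ham(f(x),f(y))\le O(\log n)\cdot\ham(x,y)
  \qquad\text{for all }x,y\in\mathcal H_n^k.
\]
\end{corollary}

\begin{proof}
Take $\phi$ from Theorem~\ref{thm:aks} with $w=k$ and $t=n$. Since $k\le n$, its
switching cost is $s=O(\log n)$. Let $f(x)$ be the list that $\phi$ gives to the
support of $x$, and put $r=\ham(x,y)/2$. Exactly $r$ entries of $f(x)$ do not occur
in $f(y)$, so $\ham(f(x),f(y))\ge r$. The support of $x$ becomes that of $y$ after
$r$ replacements, so $\ham(f(x),f(y))\le sr$.
\end{proof}

With Theorem~\ref{thm:main} in place of Theorem~\ref{thm:aks}, the same proof gives
an elementary explicit embedding of distortion at most
$2\lceil\log k\rceil\lceil\log n\rceil+1$.

\section{Open problems}

The optimal switching cost is still undetermined. For $w\le t$,
Theorem~\ref{thm:aks} gives $O(\log t)$, while the lower bound of~\cite{BKPTW} is
$\Omega(\log^*t)$ for a suitable $w$. Is logarithmic cost necessary when $w$ and
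$t$ are polynomially related?

It would also be interesting to reach $O(\log(wt))$ by an argument as elementary as
that of Section~\ref{sec:main}. An assignment function may look at all of $T$,
whereas a comparator sees only two wires, so the AKS network may be more than the
problem requires.

\begin{thebibliography}{9}

\bibitem{AKS}
Mikl\'os Ajtai, J\'anos Koml\'os, and Endre Szemer\'edi.
\newblock Sorting in $c\log n$ parallel steps.
\newblock {\em Combinatorica}, 3(1):1--19, 1983.

\bibitem{AACGZ}
Dan Alistarh, James Aspnes, Keren Censor-Hillel, Seth Gilbert, and Morteza
Zadimoghaddam.
\newblock Optimal-time adaptive strong renaming, with applications to counting.
\newblock In {\em 30th ACM Symposium on Principles of Distributed Computing
(PODC)}, 2011.

\bibitem{AHS}
James Aspnes, Maurice Herlihy, and Nir Shavit.
\newblock Counting networks.
\newblock {\em Journal of the ACM}, 41(5):1020--1048, 1994.

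\bibitem{Batcher}
Kenneth E. Batcher.
\newblock Sorting networks and their applications.
\newblock In {\em AFIPS Spring Joint Computer Conference}, pages 307--314, 1968.

\bibitem{BKPTW}
Aaron Berger, William Kuszmaul, Adam Polak, Jonathan Tidor, and Nicole Wein.
\newblock Memoryless worker-task assignment with polylogarithmic switching cost.
\newblock In {\em 49th International Colloquium on Automata, Languages, and
Programming (ICALP)}, LIPIcs 229, pages 19:1--19:19, 2022.
\newblock Theorem numbers refer to arXiv:2008.10709.

\bibitem{SSDL}
Hsin-Hao Su, Lili Su, Anna Dornhaus, and Nancy Lynch.
\newblock Ant-inspired dynamic task allocation via gossiping.
\newblock In {\em Stabilization, Safety, and Security of Distributed Systems
(SSS)}, pages 157--171, 2017.

\bibitem{SW}
Hsin-Hao Su and Nicole Wein.
\newblock Lower bounds for dynamic distributed task allocation.
\newblock In {\em 47th International Colloquium on Automata, Languages, and
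Programming (ICALP)}, LIPIcs 168, pages 99:1--99:14, 2020.
\newblock arXiv:2006.16898.

\end{thebibliography}

\end{document}
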